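\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\bf\huge Unique Supersymmetric Attractors\\ \vskip 5pt in Exponentially Many Phases}
\vskip 2.5cm
{\bf ABSTRACT}\\[3ex]
\end{center}

We study supersymmetric $D0-D2-D4-D6$ black holes in $\mathcal{N}=2$, $D=4$ ungauged supergravity with an arbitrary cubic prepotential and any number $n$ of vector multiplets. We prove that a charge vector supports at most one regular BPS attractor, even when all the disconnected branches of the moduli space are taken together. Freudenthal duality is therefore single-valued. The BPS charges split into mutually exclusive domains, one for each branch, and Freudenthal duality preserves each of them. We then count the domains. Their largest possible number is three for $n=2$ and four for $n=3$, and it is at most $n^{O(n)}$ in general. For every $n\geq 2$ we give an explicit prepotential with more than $2^{n/2}$ domains. The involutory matrices previously used to construct new branches of attractors do not account for these domains. They exist only when the cubic form is a direct sum, and never when the moduli space is homogeneous.
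\vfill
\end{titlepage}

\section{Introduction}

The entropy of an extremal black hole \cite{BH} can be compared with a count of microscopic states because it is fixed by conserved charges. In supergravity this is explained by the \textit{attractor mechanism} \cite{AM,FGK}: the scalar fields flow to horizon values which solve algebraic equations involving only the charges.

These equations may have several solutions, and then the entropy depends on a discrete label as well \cite{Moore}. In five dimensions the BPS attractor is unique inside a K\"ahler cone \cite{WZ}, but two attractors with equal charges can lie on disjoint branches of the moduli space \cite{KLS,Kallosh}. The authors of \cite{KLS} expected multiple basins also in four-dimensional models with many moduli, and they do occur in the exact moduli space of the quintic \cite{DGR}.

For cubic prepotentials in four dimensions, Shmakova \cite{Shmakova} reduced the problem to $n$ quadratic equations in $n$ unknowns. These have been solved for many homogeneous models (see \cite{vGMR} and Refs. therein), but in general they have up to $2^{n-1}$ solutions up to sign. Mandal and Tripathy \cite{MT} proved uniqueness for axion-free $D0-D4$ attractors. For $D0-D4-D6$ charges they found additional solutions, labelled by involutory matrices. For $n=2$ they showed that the standard and the non-standard solution are regular in mutually exclusive regions of charge space.

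\bigskip

Mandal, Marrani and Tripathy \cite{MMT} carried this $n=2$ result over to $D0-D2-D4-D6$ charges by means of \textit{Freudenthal duality} (F-duality) \cite{Borsten,FMY}. This is the non-linear map of the charges $Q=(p^\Lambda,q_\Lambda)$, $\Lambda=0,\dots,n$, defined by
\begin{equation}
\hat p^\Lambda=-\frac1\pi\frac{\partial S}{\partial q_\Lambda},\qquad
\hat q_\Lambda=\frac1\pi\frac{\partial S}{\partial p^\Lambda}.\label{Fdual}
\end{equation}
It squares to $-1$ and preserves the entropy $S$ and the attractor point. It is a single-valued map only if $S$ is a single-valued function. Ref. \cite{MMT} left open the case of more than two moduli, and asked when the involutory matrices exist, in particular for homogeneous non-symmetric models.

The branches of the moduli space are the components of the \textit{index cone} of the cubic form. Wilson described them for smooth cubics with $n=3$ \cite{Wilson3}. For general $n$, Cort\'es, Kaufmann, Lindemann and Weigand \cite{CKLW} recently announced that each component is convex, and derived positivity properties within a fixed component. Our results compare different components. We know of no earlier study of their largest possible number for general $n$; the diagonal cubic $\sum_a(y^a)^3$ has $n$ of them.

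\bigskip

Our aim is to settle the uniqueness problem for every cubic prepotential and every charge vector, and then to count the resulting phases. We will show that there is never more than one regular BPS attractor (Theorem \ref{thm:unique}). The BPS charges then split into disjoint domains, each invariant under F-duality (Theorem \ref{thm:domains}). The largest number $\nu_n$ of domains in a model with $n\geq2$ vector multiplets satisfies
\begin{equation}
\nu_2=3,\qquad \nu_3=4,\qquad 2^{n/2}<\nu_n\leq (n+3)(2n+5)^{n-1}\label{main}
\end{equation}
(Theorem \ref{thm:count}). Thus a charge never has two supersymmetric attractors, while a model can have exponentially many supersymmetric phases.

\bigskip

The paper is organized as follows.

In Sec. \ref{sec2} we reduce the attractor equations and prove uniqueness.

In Sec. \ref{sec3} we describe the domains and the action of F-duality, and we answer the question of \cite{MMT} on involutory matrices.

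Sec. \ref{sec4} contains the proof of (\ref{main}), and Sec. \ref{sec5} lists what remains open.

Two Appendices give a signature computation and the extension to the perturbatively corrected prepotential.

\section{\label{sec2}Supersymmetric $D0-D2-D4-D6$ Black Hole}

\subsection{The Moduli Space}

We use the conventions of \cite{MT,MMT}, with prepotential
\begin{equation}
F(X)=D_{abc}\frac{X^aX^bX^c}{X^0},\qquad a=1,\dots,n,
\end{equation}
where $D_{abc}$ is any real symmetric tensor. We write
\begin{equation}
D(u,v,w):=D_{abc}u^av^bw^c,\qquad D(y):=D(y,y,y),\qquad H_y:=D(y,\cdot,\cdot).
\end{equation}
The scalars are $x^a=X^a/X^0=b^a-iy^a$. In the gauge $X^0=1$ one has $e^{-K}=8D(y)$ and
\begin{equation}
g=\frac{9\,\xi\otimes\xi-6D(y)H_y}{4D(y)^2},\qquad \xi:=D(y,y,\cdot).\label{metric}
\end{equation}
The line through $y$ and the hyperplane $\ker\xi$ are orthogonal for both $g$ and $H_y$, and $g(y,y)=3/4$. So $e^{-K}$ and $g$ are both positive exactly when $y$ belongs to the index cone
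\begin{equation}
\cC:=\{y\in\R^n:\ D(y)>0,\ H_y\text{ has signature }(1,n-1)\}.
\end{equation}
The vector kinetic terms then have the right sign as well \cite{Cremmer}. We take as moduli space $\cM:=\R^n-i\,\cC$, \textit{including all its connected components}. A \textit{regular BPS attractor} is a point of $\cM$ at which the central charge obeys $\nabla_aZ=0$ and $Z\neq0$.

If $y\in\cC$, then $y$ is timelike for the Lorentzian form $H_y$. The reverse Cauchy--Schwarz inequality (the Hodge index inequality) gives
\begin{equation}
D(y,y,u)^2\geq D(y)\,D(y,u,u)\qquad\text{for all }u\in\R^n,\label{hodge}
\end{equation}
with equality only if $u$ is proportional to $y$.

\subsection{The Solutions}

Let $\Pi(x)=(X^\Lambda,F_\Lambda)$ be the period vector, with $F_a=3D_{abc}x^bx^c$ and $F_0=-D(x)$. On $\cM$ the vectors $\Pi,\nabla_a\Pi$ and their conjugates form a basis of $\C^{2n+2}$. As is well known \cite{AM,Behrndt}, it follows that $x$ is a regular BPS attractor for $Q$ if and only if
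\begin{equation}
Q=\Phi(\lambda,x):=\Re\big(\lambda\,\Pi(x)\big)\qquad\text{for some }\lambda\in\C^*.\label{stab}
\end{equation}
The entropy is then
\begin{equation}
S=\pi|Z|^2=\frac\pi4|\lambda|^2e^{-K}=2\pi|\lambda|^2D(y).\label{entropy}
\end{equation}

The first component of (\ref{stab}) says that $\lambda=p^0+i\kappa=|\lambda|e^{i\theta}$ with $\kappa$ real. Let $p=(p^a)$ and $q=(q_a)$. Expanding the powers of $x-b=-iy$, we can write the other components as
\begin{align}
p-p^0b&=\kappa y,\label{e1}\\
q-6D(p,b,\cdot)+3p^0D(b,b,\cdot)&=-3p^0D(y,y,\cdot),\label{e2}\\
q_0+q_ab^a-3D(p,b,b)+p^0D(b)&=\kappa D(y).\label{e3}
\end{align}
Following \cite{Shmakova}, we introduce
\begin{equation}
\Delta:=3D(p,p,\cdot)-p^0q,\qquad J:=p^0(p^0q_0+p^aq_a)-2D(p),\qquad v:=|\lambda|\,y\in\cC .
\end{equation}
Multiply (\ref{e2}) by $p^0$ and (\ref{e3}) by $(p^0)^2$, and substitute $p^0b=p-\kappa y$. The results are
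\begin{equation}
\Delta=3|\lambda|^2D(y,y,\cdot),\qquad J+\kappa\,\Delta_ay^a-\kappa^3D(y)=\kappa(p^0)^2D(y).
\end{equation}
Inserting the first relation into the second, we arrive at
\begin{align}
3D(v,v,\cdot)&=\Delta,\label{sys1}\\
-2D(v)\sin\theta&=J.\label{sys2}
\end{align}
For $p^0\neq0$ the steps can be reversed, so (\ref{e1}), (\ref{sys1}) and (\ref{sys2}) are equivalent to the attractor equations. Eq. (\ref{sys1}) is Shmakova's quadratic system, with $\tilde x=\sqrt3\,v$ in the notation of \cite{MMT}.

\subsection{Uniqueness}

Of all the solutions of (\ref{sys1}), at most one gives a positive metric.

\begin{lemma}\label{lem:inj}
The map $v\mapsto D(v,v,\cdot)$ is injective on the whole of $\cC$.
\end{lemma}

\begin{proof}
Let $v,v'\in\cC$ have the same image. Contracting with $v'$ and with $v$ gives
\begin{equation}
D(v,v,v')=D(v'),\qquad D(v,v',v')=D(v).
\end{equation}
Then (\ref{hodge}) with $y=v$, $u=v'$ reads $D(v')^2\geq D(v)^2$. Exchanging $v$ and $v'$ gives the opposite inequality. Hence equality holds in (\ref{hodge}), and $v'=sv$. The images agree only for $s=\pm1$, and $D(v')>0$ selects $s=1$.
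\end{proof}

Injectivity on a K\"ahler cone is known \cite{WZ,FuXiao}, and the use of Hodge-type inequalities for such statements is classical. The proof above needs the signature only at the two points, and no path joining them. This is why it applies across different branches.

\begin{theorem}\label{thm:unique}
For every cubic prepotential and every charge vector $Q$ there is at most one regular BPS attractor in $\cM$.
\begin{enumerate}
\item If $p^0\neq0$, it exists if and only if (\ref{sys1}) has a solution $v\in\cC$ and $|J|<2D(v)$. In that case
\begin{equation}
S=\frac{\pi}{|p^0|}\sqrt{4D(v)^2-J^2},\qquad
x=\frac{p}{p^0}+\frac{v}{2D(v)}\left(\frac{J}{p^0}-i\frac S\pi\right).\label{sol}
\end{equation}
\item If $p^0=0$, it exists if and only if $\epsilon p\in\cC$ and $\epsilon q_0'>0$ for a sign $\epsilon$, where $q_0':=q_0+\frac1{12}(H_p^{-1})^{ab}q_aq_b$. In that case
\begin{equation}
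S=2\pi\sqrt{q_0'D(p)},\qquad x=\frac16H_p^{-1}q-i\epsilon p\sqrt{q_0'/D(p)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p^0\neq0$. By Lemma \ref{lem:inj}, Eq. (\ref{sys1}) determines $v$, and then (\ref{sys2}) determines $\sin\theta$. Since $p^0=|\lambda|\cos\theta$, the cosine is non-zero and has the sign of $p^0$. Such an angle exists exactly when $|J|<2D(v)$, and it is unique modulo $2\pi$. It fixes in turn $|\lambda|=p^0/\cos\theta$, $y=v/|\lambda|$, and $b$ through (\ref{e1}). Finally (\ref{entropy}) gives $S=2\pi D(v)/|\lambda|$, which leads to (\ref{sol}).

Let $p^0=0$. Then (\ref{e1}) reads $p=\kappa y$, so $\epsilon p\in\cC$ with $\epsilon=\operatorname{sgn}\kappa$. At most one sign can do this, and $H_p$ is invertible. Eq. (\ref{e2}) gives $b=\frac16H_p^{-1}q$. Eq. (\ref{e3}) becomes $q_0'=D(p)/\kappa^2$, which has a solution with the required sign exactly when $\epsilon q_0'>0$, and that solution is unique.
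\end{proof}

The formulae are those of \cite{Shmakova}. The content of the theorem is that they never offer a choice.

\subsubsection{Five Dimensions and Quantum Corrections}

We add two remarks on the scope of this result.

\begin{enumerate}
\item In five dimensions a BPS attractor is a point $h\in\cC$ with $D(h)=1$ and $q=Z\,D(h,h,\cdot)$, $Z\neq0$. The vector $v=|Z|^{1/2}h$ satisfies $D(v,v,\cdot)=\operatorname{sgn}(Z)\,q$. By Lemma \ref{lem:inj} there are at most two attractors, and if there are two, their central charges have opposite signs. So the pattern found in \cite{KLS} for $n=2$ is the most that can happen for any $n$. In four dimensions the sign is lost, because $\lambda$ enters (\ref{sys1}) only through $|\lambda|^2$.

\item Uniqueness persists on the large-volume branches when the perturbative $\zeta(3)$ term is added to $F$ (Appendix \ref{appB}). In view of \cite{DGR}, it cannot extend to arbitrary instanton-corrected moduli spaces.
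\end{enumerate}

\section{\label{sec3}Freudenthal Duality and Mutually Exclusive Domains}

\subsection{The Domains}

We first give a test which decides whether two points lie on the same branch.

\begin{lemma}\label{lem:test}
Let $y,y'\in\cC$. If
\begin{equation}
D(y,y,y')>0\quad\text{and}\quad D(y,y',y')>0,\label{test}
\end{equation}
then the segment from $y$ to $y'$ lies in $\cC$. Otherwise one of these two numbers is strictly negative, and $y,y'$ lie in different components of $\cC$.
\end{lemma}

\begin{proof}
Set $c_0=D(y)$, $c_1=D(y,y,y')$, $c_2=D(y,y',y')$, $c_3=D(y')$. If $c_1=0$, then $y'$ is $H_y$-orthogonal to the timelike vector $y$, so $c_2<0$. Likewise $c_2=0$ forces $c_1<0$. Thus the continuous function $\min(c_1,c_2)$ has no zero on $\cC\times\cC$. It is positive on the diagonal, hence positive whenever $y$ and $y'$ lie in one component. This proves the second assertion.

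Now assume (\ref{test}). We may suppose that $y$ and $y'$ span a plane $P$. By (\ref{hodge}), $c_1^2>c_0c_2$ and $c_2^2>c_1c_3$, and therefore $c_1c_2>c_0c_3$. Let $z=sy+s'y'$ with $s,s'>0$. Then $D(z)$, $H_y(z,z)$ and $H_{y'}(z,z)$ are positive. In the basis $y,y'$,
\begin{equation}
\det\big(H_z|_P\big)=s^2(c_0c_2-c_1^2)+ss'(c_0c_3-c_1c_2)+s'^2(c_1c_3-c_2^2)<0,
\end{equation}
so $H_z$ has signature $(1,1)$ on $P$. Let $w\neq0$ be $H_z$-orthogonal to $P$. Then $H_y(z,w)=H_z(y,w)=0$. Since $z$ is timelike for $H_y$, we get $H_y(w,w)<0$. In the same way $H_{y'}(w,w)<0$, and hence $H_z(w,w)<0$. Thus $z\in\cC$.
\end{proof}

The positivity (\ref{test}) inside one component appears in \cite{Wilson,CKLW}. The convexity of the components, which the lemma implies, is stated in \cite{CKLW}. The argument is in the spirit of the theory of Lorentzian polynomials \cite{BrandenHuh}.

Let $\cC_1,\dots,\cC_\nu$ be the components of $\cC$. Let $\cB_i$ be the set of real charges which have a regular BPS attractor with $y\in\cC_i$.

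\begin{theorem}\label{thm:domains}
The sets $\cB_i$ are pairwise disjoint, connected, open cones, and $\Phi$ restricts to a diffeomorphism
\begin{equation}
\C^*\times(\R^n-i\,\cC_i)\longrightarrow\cB_i .
\end{equation}
F-duality is single-valued on their union and maps each $\cB_i$ onto itself, by
\begin{equation}
Q=\Phi(\lambda,x)\longmapsto\hat Q=\Phi(i\lambda,x).\label{rot}
\end{equation}
Two BPS charges $Q,Q'$ lie in the same domain if and only if $\Delta_av'^a>0$ and $\Delta'_av^a>0$.
\end{theorem}

\begin{proof}
The map $\Phi$ is injective by the proof of Theorem \ref{thm:unique}. Its differential is invertible, because $\Pi,\partial_a\Pi$ and their conjugates form a basis. This gives the first statement, and shows that $S$ is a smooth function on $\bigcup_i\cB_i$. The last statement is Lemma \ref{lem:test} combined with (\ref{sys1}).

To obtain (\ref{rot}), write $\lambda\Pi=(p^\Lambda+ir^\Lambda,\,q_\Lambda+is_\Lambda)$. Eq. (\ref{entropy}) becomes $S=\frac\pi2(r^\Lambda q_\Lambda-s_\Lambda p^\Lambda)$. Homogeneity of $F$ gives $F_\Lambda dX^\Lambda=X^\Lambda dF_\Lambda$, whose imaginary part is
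\begin{equation}
q_\Lambda dr^\Lambda-p^\Lambda ds_\Lambda=r^\Lambda dq_\Lambda-s_\Lambda dp^\Lambda .
\end{equation}
Hence $dS=\pi(r^\Lambda dq_\Lambda-s_\Lambda dp^\Lambda)$. By (\ref{Fdual}), $\hat Q=-(r,s)=\Re(i\lambda\Pi)$.
\end{proof}

That F-duality acts locally as a phase rotation is known \cite{FMY,GMO}. Theorem \ref{thm:unique} makes it a globally defined map. For $p^0\neq0$, using $|\lambda|=2\pi D(v)/S$ and $\kappa=-\pi J/S$, we find for example
\begin{equation}
\hat p^0=\frac{\pi J}{S},\qquad \hat p^a=\frac{\pi}{p^0S}\big(2D(v)\,v^a+Jp^a\big).\label{hatp}
\end{equation}
Each $\cB_i$ is an open cone, so it contains infinitely many quantized charges.

\subsection{\label{inv}Involutory Matrices}

The non-standard solutions of \cite{MT,MMT} are built from matrices $I\neq\pm1$ such that
\begin{equation}
I^2=1,\qquad D(u,Iw,Iw')=D(u,w,w')\quad\text{for all }u,w,w'.\label{I}
\end{equation}
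For $q_a=0$ the vectors $v=\pm p$ and $v=\pm Ip$ all solve (\ref{sys1}). With $v=Ip$, Eqs. (\ref{sol}) and (\ref{hatp}) reproduce the corresponding formulae of \cite{MMT}, where $D(v)$ is called $\chi$. By Theorem \ref{thm:unique}, distinct solutions of this kind are never regular for the same charges, whatever the value of $n$. By Theorem \ref{thm:domains}, the same holds for their F-duals.

The division into standard and non-standard charges differs from the division into the $\cB_i$. As noted in \cite{MMT}, the inequalities on $p^a$ which define it are not duality invariant. The $\cB_i$ are the connected components of the set of BPS charges, so every connected duality group preserves them.

The following three observations determine the role of (\ref{I}).

\begin{enumerate}
\item \textit{A matrix $I\neq\pm1$ exists if and only if $D$ is a direct sum.} Let $V_\pm$ be the eigenspaces of $I$. For $w\in V_+$ and $w'\in V_-$, Eq. (\ref{I}) gives $D(\cdot,w,w')=0$. Therefore
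\begin{equation}
D(y)=D_+(y_+)+D_-(y_-),\qquad y_\pm\in V_\pm .\label{sum}
\end{equation}
Conversely, any such splitting defines an $I$. This is an instance of the known algebraic description of additive splittings of forms \cite{Kleppe}.

\item \textit{If such an $I$ exists, every branch of the moduli space is incomplete.} For $y\in\cC$ the form $H_y$ is block diagonal, with exactly one positive direction. Replacing $I$ by $-I$ if necessary, we may assume that it is negative definite on $V_-$. Then $D_-(y_-)<0$. The path $y_++sy_-$, $0<s\leq1$, stays in $\cC$, and along it the cubic is at least $D(y)$. So the metric (\ref{metric}) stays bounded and the path has finite length. Its limit $y_+$ is not in $\cC$, since $H_{y_+}$ vanishes on $V_-$. The same argument applies to the five-dimensional moduli space $D=1$.

Homogeneous Riemannian spaces are complete. Hence no homogeneous model \cite{dWVP}, symmetric or not, admits a non-trivial $I$. Neither do the complete reducible models of \cite{CDJL}. This answers the questions raised in the conclusion of \cite{MMT}.

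\item \textit{Involutions do not give all $D0-D4-D6$ attractors.} Consider
\begin{equation}
D=y_1^3+y_2^3+y_3^3+6\varepsilon\,y_1y_2y_3,\qquad p=(2,1,1),\qquad q_a=0 .
\end{equation}
For $\varepsilon=0$ the vector $v=(2,-1,-1)\in\cC$ solves (\ref{sys1}). By the implicit function theorem, a solution in $\cC$ close to it exists for small $\varepsilon$. Choosing $p^0\neq0$ and $q_0$ with $J=0$, we get a regular attractor with $y$ not proportional to $p$. On the other hand,
\begin{equation}
\det H_y=(1+2\varepsilon^3)y_1y_2y_3-\varepsilon^2(y_1^3+y_2^3+y_3^3)
\end{equation}
defines a smooth plane cubic for small $\varepsilon\neq0$. It is thus irreducible, whereas (\ref{sum}) would make it factorize. So this model has no non-trivial $I$, and the attractor lies outside the family of \cite{MT,MMT}.
\end{enumerate}

\section{\label{sec4}The Number of Domains}

Let $\nu(D)$ be the number of domains $\cB_i$, or equivalently of components of $\cC$. Let $\nu_n$ be its maximum over all real cubic forms in $n$ variables.

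\begin{theorem}\label{thm:count}
One has $\nu_2=3$, $\nu_3=4$, and $\nu_n\leq(n+3)(2n+5)^{n-1}$. For every $n\geq2$ there is a cubic form with integer coefficients such that
\begin{equation}
\nu(D)\geq
\begin{cases}
2^{n/2}+1, & n\text{ even},\\
3\cdot2^{(n-3)/2}+1, & n\text{ odd}.
\end{cases}\label{lower}
\end{equation}
In particular $\nu_n>2^{n/2}$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Upper Bounds}

Choose one point in each component of $\cC$. By Lemma \ref{lem:test}, the fact that these points lie in distinct components is expressed by strict inequalities. So $\nu(D)$ \textit{cannot decrease under a small perturbation of} $D$, and the maximum $\nu_n$ is attained on a cubic with non-zero discriminant.

For $n=2$ such a cubic is equivalent to $y_1^3+y_2^3$ or to $y_1^3-3y_1y_2^2$. The first has $\cC=\{y_1y_2<0,\ y_1+y_2>0\}$, with two components. This is the case treated in \cite{MT,MMT}. For the second, $\det H_y=-y_1^2-y_2^2$, so $\cC=\{D>0\}$ consists of three sectors. Hence $\nu_2=3$.

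For $n=3$, Wilson showed that the index cone of a smooth real plane cubic has three or four components, and that four occurs (\cite{Wilson3}, Sec. 1). Hence $\nu_3=4$.

For general $n$, let $f(y)=(-1)^{n-1}D(y)\det H_y$, a form of degree $n+3$. The cone $\cC$ is a union of components of $\{f>0\}$. By homogeneity, these correspond one-to-one to the components of $\{f=1\}$. Milnor's theorem \cite{Milnor} states that the zero set in $\R^n$ of a polynomial of degree at most $d$ has total Betti number at most $d(2d-1)^{n-1}$. Taking $d=n+3$ gives the stated bound.

\subsection{Models with Exponentially Many Domains}

Let $n\geq3$. We will construct a cubic with many singular points, each with a Lorentzian Hessian transverse to it. We will then show that each singular point has a branch of its own attached to it.

The building block is the determinant of a Hermitian Toeplitz matrix,
\begin{equation}
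T(t,z,z'):=\det\begin{pmatrix}t&z&z'\\ \bar z&t&z\\ \bar z'&\bar z&t\end{pmatrix}
=t^3-t\big(2|z|^2+|z'|^2\big)+2\Re(z^2\bar z').
\end{equation}
It obeys
\begin{equation}
T(1,z,z')=(|z|^2-1)^2-|z'-z^2|^2 .\label{squares}
\end{equation}
Take $t\in\R$ and $z_1,\dots,z_k\in\C$ with $k\geq1$, and define
\begin{equation}
D:=\sum_{j=1}^k\mu_j\,T(t,z_j,z_{j+1}),\qquad \mu_j:=16^{k-j}.\label{model}
\end{equation}
The last argument $z_{k+1}$ and an integer $N$ are specified as follows:
\begin{align}
n=2k+1:&\qquad z_{k+1}:=\bar z_k, & N&:=3\cdot2^{k-1};\label{odd}\\
n=2k+2:&\qquad z_{k+1}\text{ is a further real variable}, & N&:=2^{k+1}.\label{even}
\end{align}
We set $\mu:=\sum_j\mu_j$. We will show that $\nu(D)\geq N+1$, which is (\ref{lower}).

\paragraph{The singular points.} For each $N$-th root of unity $\zeta$, the substitution $z_j\mapsto\zeta^{2^{j-1}}z_j$ preserves $D$ and is compatible with (\ref{odd}) or (\ref{even}). Let $u_\zeta$ be the point with
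\begin{equation}
t=1,\qquad z_j=\zeta^{2^{j-1}}\quad(j=1,\dots,k+1).
\end{equation}
This uses the familiar fact that repeated squaring produces exponentially many solutions from few quadratic equations. Both squares in (\ref{squares}) vanish at $u_\zeta$ for every $j$. So $D$ and its derivatives along $t=1$ vanish there, and Euler's identity gives
\begin{equation}
D(u_\zeta,u_\zeta,\cdot)=0 .\label{node}
\end{equation}
The weights $\mu_j$ are chosen so that
\begin{equation}
H_{u_\zeta}\text{ has signature }(1,n-2)\text{ and kernel }\R u_\zeta .\label{sign}
\end{equation}
This is proved in Appendix \ref{appA}.

Let $e$ be the point with $t=1$ and all $z_j=0$. Since $3D(e,y,y)=\partial_tD(y)$,
\begin{equation}
H_e(y,y)=\sum_{j=1}^k\mu_j\Big[t^2-\tfrac13\big(2|z_j|^2+|z_{j+1}|^2\big)\Big].\label{He}
\end{equation}
Thus $e\in\cC$, and $D(e)=D(e,e,u_\zeta)=\mu$. If $\phi$ is the argument of $\zeta/\zeta'$, polarizing (\ref{He}) gives
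\begin{equation}
D(e,u_\zeta,u_{\zeta'})=\sum_{j=1}^k\mu_j\Big[1-\tfrac23\cos(2^{j-1}\phi)-\tfrac13\cos(2^{j}\phi)\Big]>0
\qquad(\zeta\neq\zeta').\label{pos}
\end{equation}
Indeed, all the terms are non-negative and the first is positive.

\paragraph{A point of $\cC$ near each singular point.} Put
\begin{equation}
y_\zeta:=u_\zeta-\tau e ,
\end{equation}
where $\tau>0$ is small. We claim that $y_\zeta\in\cC$. Dropping the label $\zeta$, we have by (\ref{node})
\begin{equation}
D(y)=\mu\tau^2(3-\tau)>0,\qquad H_y(u,u)=0,\qquad H_y(u,e)=-\mu\tau .
\end{equation}
So $H_y$ has signature $(1,1)$ on the plane spanned by $u$ and $e$. Consider the subspace
\begin{equation}
U:=\{w:\ D(e,e,w)=D(e,u,w)=0\},
\end{equation}
which does not depend on $\tau$. It has dimension $n-2$ and is complementary to that plane, because $D(e,e,u)=\mu$ and $D(e,u,u)=0$. By (\ref{node}) it is $H_y$-orthogonal to the plane.

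The vector $e$ is timelike for $H_u$. The subspace $U$ is $H_u$-orthogonal to $e$ and does not contain $u$. By (\ref{sign}), $H_u$ is negative definite on $U$. The same then holds for $H_y=H_u-\tau H_e$ when $\tau$ is small, which proves the claim.

\paragraph{These points lie on different branches.} Eq. (\ref{node}) gives
\begin{equation}
D(y_\zeta,y_\zeta,\cdot)=-2\tau D(e,u_\zeta,\cdot)+\tau^2D(e,e,\cdot).
\end{equation}
Therefore, for small $\tau$ and $\zeta\neq\zeta'$,
\begin{align}
D(y_\zeta,y_\zeta,y_{\zeta'})&=-2\tau D(e,u_\zeta,u_{\zeta'})+O(\tau^2)<0,\\
D(y_\zeta,y_\zeta,e)&=-\mu\tau(2-\tau)<0,
\end{align}
where we used (\ref{pos}). There are finitely many $\zeta$, so one $\tau$ serves for all of them. By Lemma \ref{lem:test}, the $N+1$ points $e$ and $y_\zeta$ lie in pairwise different components of $\cC$. Together with the case $n=2$ above, this completes the proof of Theorem \ref{thm:count}.\hfill$\square$

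\subsubsection{Examples and Inequivalence of the Domains}

Three features of these models deserve mention.

\begin{enumerate}
\item For $n=3$, Eq. (\ref{model}) is a product of three independent real linear forms, that is, the $STU$ model, and it attains $\nu_3=4$. For $n=5$ it reads
\begin{equation}
D=17t^3-t\big(32|z_1|^2+19|z_2|^2\big)+32\Re(z_1^2\bar z_2)+2\Re(z_2^3),
\end{equation}
and has at least seven domains.

\item \textit{None of the models (\ref{model}) admits an involution $I\neq\pm1$.} Eq. (\ref{I}) implies $D(Iw,w',w'')=D(w,Iw',w'')$. By (\ref{node}), $Iu_\zeta$ then lies in the kernel of $H_{u_\zeta}$, so $Iu_\zeta=\pm u_\zeta$ by (\ref{sign}). Since $D(e,Iu_\zeta,u_{\zeta'})=D(e,u_\zeta,Iu_{\zeta'})$, Eq. (\ref{pos}) forces all the signs to agree. Finally, the $u_\zeta$ span $\R^n$. This is because the exponents $0$ and $\pm2^{j-1}$ ($j\leq k$), together with $2^k$ for even $n$, are distinct modulo $N$. Hence $I=\pm1$.

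\item In (\ref{model}), $N$ of the domains are permuted by a cyclic symmetry, but the large count does not depend on this symmetry. All sufficiently close cubics also have at least $N+1$ domains. For $n\geq4$ a generic cubic has no non-trivial projective automorphism \cite{MM}. So there are models with more than $2^{n/2}$ domains, no two of which are related by a linear symmetry of $D$.
\end{enumerate}

\section{\label{sec5}Conclusion}

We have shown that, in $\mathcal{N}=2$, $D=4$ ungauged supergravity with cubic prepotential, the charges alone determine the regular BPS attractor, its entropy and the branch on which it lies. The mutual exclusion found in \cite{MT,MMT} for $n=2$ thus holds for all $n$ and for all solutions of the attractor equations, whether or not they come from an involution. The BPS charges form one F-invariant domain for each branch, and there can be more than $2^{n/2}$ such domains.

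We have not determined the exact growth of $\nu_n$. Our bounds place $\log\nu_n$ between constant multiples of $n$ and of $n\log n$. A construction with one domain per isolated singular point cannot do better than exponential, since B\'ezout's theorem allows at most $2^{n-1}$ such points. It would be interesting to know whether an exponential upper bound holds for all cubics.

The models (\ref{model}) are supergravity theories, and we do not claim that they arise from Calabi--Yau threefolds. In a compactification the K\"ahler cone lies in a single branch. For the cubic prepotential, Theorem \ref{thm:domains} then shows that charges in any other domain have no regular BPS attractor in that cone. How large $\nu(D)$ can be for the intersection form of a Calabi--Yau threefold is an open question.

\appendix

\section{\label{appA}Signature at the Singular Points}

We prove (\ref{sign}). By the cyclic symmetry it is enough to take $\zeta=1$. Let $u=u_1$, and let $w$ be the vector with $t=0$ and $z_j=\alpha_j+i\beta_j$. The quadratic part of $D(u+w)$ is $3H_u(w,w)$. From (\ref{squares}),
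\begin{equation}
3H_u(w,w)=\sum_{j=1}^k\mu_j\big(4\alpha_j\alpha_{j+1}-\alpha_{j+1}^2\big)-\sum_{j=1}^k\mu_j(\beta_{j+1}-2\beta_j)^2 .\label{quad}
\end{equation}
Here $\alpha_{k+1}=\alpha_k$ and $\beta_{k+1}=-\beta_k$ for odd $n$, while $\beta_{k+1}=0$ for even $n$.

In both cases the second sum vanishes only if $\beta_k=0$, and then only if all $\beta_j=0$. So the $\beta$-part of (\ref{quad}) is negative definite.

In the first sum, set $\alpha_1=0$ and $a_j:=\sqrt{\mu_{j-1}}\,\alpha_j$ for $2\leq j\leq k+1$. Since $\mu_{j-1}=16\mu_j$, we have $4\mu_j\alpha_j\alpha_{j+1}=a_ja_{j+1}$ for $2\leq j\leq k$. The first sum becomes
\begin{equation}
-\sum_{j=2}^{k+1}a_j^2+\sum_{j=2}^{k}a_ja_{j+1}
=-\frac12\Big[a_2^2+a_{k+1}^2+\sum_{j=2}^k(a_j-a_{j+1})^2\Big].
\end{equation}
This is negative definite when the $a_j$ are independent, and so also on the subspace $\alpha_{k+1}=\alpha_k$.

Thus $H_u$ is negative definite on the $(n-2)$-dimensional subspace $t=\alpha_1=0$. It is positive on $e$, since $H_u(e,e)=\mu$, and it annihilates $u$ by (\ref{node}). These facts account for all $n$ eigenvalues, and (\ref{sign}) follows.

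\section{\label{appB}The Perturbative Correction}

Consider, for a real constant $c$,
\begin{equation}
F=D_{abc}\frac{X^aX^bX^c}{X^0}-2ic\,(X^0)^2 .
\end{equation}
In Type IIA compactifications $c$ is proportional to $\zeta(3)$ times the Euler number \cite{Behrndt}. Now $e^{-K}=8(D(y)+c)$, and the explicit factors $D(y)$ in (\ref{metric}) become $D(y)+c$. Among the points with $D(y)>0$, which we call the large-volume branches, $e^{-K}$ and $g$ are positive exactly when
\begin{equation}
y\in\cC,\qquad D(y)>m:=\max(2c,-c).\label{allowed}
\end{equation}
The components of this set correspond one-to-one to those of $\cC$.

Among (\ref{e1})--(\ref{e3}), only the right-hand side of (\ref{e3}) changes, and it becomes $\kappa(D(y)+4c)$. So (\ref{sys1}) still holds, and Lemma \ref{lem:inj} still determines $v$.

For $p^0\neq0$, Eq. (\ref{sys2}) is replaced by
\begin{equation}
J=-2D(v)\sin\theta+4c\,(p^0)^3\tan\theta,\qquad
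\frac{dJ}{d\theta}=-2|\lambda|^3\cos\theta\,\big(D(y)-2c\big),
\end{equation}
where the derivative is taken at fixed $v$ and $p^0$. The allowed angles are those with $D(v)(\cos\theta/p^0)^3>m$. They form a single arc, on which the derivative does not vanish. So $\theta$ is unique.

For $p^0=0$ we have $p=\kappa y$ and $b=\frac16H_p^{-1}q$ as before, and
\begin{equation}
q_0'=\frac{D(p)}{\kappa^2}+4c\kappa,\qquad \frac{dq_0'}{d\kappa}=-2\big(D(y)-2c\big).
\end{equation}
The values of $\kappa$ allowed by (\ref{allowed}) form an interval, on which the derivative is negative. So $\kappa$ is unique.

Hence there is at most one regular BPS attractor on the union of the large-volume branches. The proof of Theorem \ref{thm:domains} goes through unchanged for these branches, and the number of domains is still $\nu(D)$.

\begin{thebibliography}{99}

\bibitem{BH} J. D. Bekenstein, \textit{Black holes and entropy}, Phys. Rev. \textbf{D7}, 2333 (1973). S. W. Hawking, \textit{Particle creation by black holes}, Commun. Math. Phys. \textbf{43}, 199 (1975).

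\bibitem{AM} S. Ferrara, R. Kallosh, A. Strominger, \textit{$\mathcal{N}=2$ extremal black holes}, Phys. Rev. \textbf{D52}, 5412 (1995), \texttt{hep-th/9508072}. A. Strominger, \textit{Macroscopic entropy of $\mathcal{N}=2$ extremal black holes}, Phys. Lett. \textbf{B383}, 39 (1996), \texttt{hep-th/9602111}. S. Ferrara, R. Kallosh, \textit{Supersymmetry and attractors}, Phys. Rev. \textbf{D54}, 1514 (1996), \texttt{hep-th/9602136}.

\bibitem{FGK} S. Ferrara, G. W. Gibbons, R. Kallosh, \textit{Black holes and critical points in moduli space}, Nucl. Phys. \textbf{B500}, 75 (1997), \texttt{hep-th/9702103}.

\bibitem{Moore} G. W. Moore, \textit{Arithmetic and attractors}, \texttt{hep-th/9807087}.

\bibitem{WZ} M. Wijnholt, S. Zhukov, \textit{On the uniqueness of black hole attractors}, \texttt{hep-th/9912002}.

\bibitem{KLS} R. Kallosh, A. Linde, M. Shmakova, \textit{Supersymmetric multiple basin attractors}, JHEP \textbf{9911}, 010 (1999), \texttt{hep-th/9910021}.

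\bibitem{Kallosh} R. Kallosh, \textit{Multivalued entropy of supersymmetric black holes}, JHEP \textbf{0001}, 001 (2000), \texttt{hep-th/9912053}.

\bibitem{DGR} F. Denef, B. Greene, M. Raugas, \textit{Split attractor flows and the spectrum of BPS D-branes on the quintic}, \texttt{hep-th/0101135}.

\bibitem{Shmakova} M. Shmakova, \textit{Calabi-Yau black holes}, Phys. Rev. \textbf{D56}, 540 (1997), \texttt{hep-th/9612076}.

\bibitem{vGMR} B. van Geemen, A. Marrani, F. Russo, \textit{BPS black hole entropy and attractors in very special geometry. Cubic forms, gradient maps and their inversion}, \texttt{arXiv:2009.10647}.

\bibitem{MT} T. Mandal, P. K. Tripathy, \textit{On the uniqueness of supersymmetric attractors}, Phys. Lett. \textbf{B749}, 221 (2015), \texttt{arXiv:1506.06276}.

\bibitem{MMT} T. Mandal, A. Marrani, P. K. Tripathy, \textit{Supersymmetric black holes and Freudenthal duality}, preprint DFPD/2017/TH/02 (arXiv, March 2017).

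\bibitem{Borsten} L. Borsten, D. Dahanayake, M. J. Duff, W. Rubens, \textit{Black holes admitting a Freudenthal dual}, Phys. Rev. \textbf{D80}, 026003 (2009), \texttt{arXiv:0903.5517}.

\bibitem{FMY} S. Ferrara, A. Marrani, A. Yeranyan, \textit{Freudenthal duality and generalized special geometry}, Phys. Lett. \textbf{B701}, 640 (2011), \texttt{arXiv:1102.4857}.

\bibitem{Wilson3} P. M. H. Wilson, \textit{Calabi-Yau threefolds with Picard number three}, \texttt{arXiv:2011.12876}.

\bibitem{CKLW} V. Cort\'es, L. Kaufmann, D. Lindemann, T. Weigand, \textit{Positivity theorems for 5d supergravities and their role in Quantum Gravity}, \texttt{arXiv:2612.27370}.

\bibitem{Cremmer} E. Cremmer, C. Kounnas, A. Van Proeyen, J. P. Derendinger, S. Ferrara, B. de Wit, L. Girardello, \textit{Vector multiplets coupled to $N=2$ supergravity: super-Higgs effect, flat potentials and geometric structure}, Nucl. Phys. \textbf{B250}, 385 (1985).

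\bibitem{Behrndt} K. Behrndt, G. Lopes Cardoso, B. de Wit, R. Kallosh, D. L\"ust, T. Mohaupt, \textit{Classical and quantum $N=2$ supersymmetric black holes}, Nucl. Phys. \textbf{B488}, 236 (1997), \texttt{hep-th/9610105}.

\bibitem{FuXiao} J. Fu, J. Xiao, \textit{Relations between the K\"ahler cone and the balanced cone of a K\"ahler manifold}, Adv. Math. \textbf{263}, 230 (2014).

\bibitem{Wilson} P. M. H. Wilson, \textit{Boundedness questions for Calabi-Yau threefolds}, \texttt{arXiv:1706.01268}, Lemma 3.3.

\bibitem{BrandenHuh} P. Br\"and\'en, J. Huh, \textit{Lorentzian polynomials}, \texttt{arXiv:1902.03719}. P. Br\"and\'en, J. Leake, \textit{Lorentzian polynomials on cones}, \texttt{arXiv:2304.13203}.

\bibitem{GMO} P. Galli, P. Meessen, T. Ort\'in, \textit{The Freudenthal gauge symmetry of the black holes of $N=2$, $d=4$ supergravity}, JHEP \textbf{1305}, 011 (2013).

\bibitem{Kleppe} J. Kleppe, \textit{Additive splittings of homogeneous polynomials}, \texttt{arXiv:1307.3532}.

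\bibitem{dWVP} B. de Wit, A. Van Proeyen, \textit{Special geometry, cubic polynomials and homogeneous quaternionic spaces}, Commun. Math. Phys. \textbf{149}, 307 (1992), \texttt{hep-th/9112027}.

\bibitem{CDJL} V. Cort\'es, M. Dyckmanns, M. J\"ungling, D. Lindemann, \textit{A class of cubic hypersurfaces and quaternionic K\"ahler manifolds of co-homogeneity one}, \texttt{arXiv:1701.07882}.

\bibitem{Milnor} J. Milnor, \textit{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15}, 275 (1964).

\bibitem{MM} H. Matsumura, P. Monsky, \textit{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3}, 347 (1964).

\end{thebibliography}
\end{document}
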